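\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\tr}{tr}

\title[Total positive mean curvature of star-shaped domains]{Obstacle problem for radial graphs and sharp Minkowski inequalities without mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

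\begin{abstract}
We determine the sharp form of Minkowski's inequality for star-shaped hypersurfaces in $\RR^{n+1}$ when mean convexity is dropped and the mean curvature is replaced by its positive part. In $\RR^3$, the best constant in $(\int_\Sigma H^+)^2\ge c|\Sigma|$ is $8\pi(1+2z_0-z_0^2)\approx14.48\pi$, where $(1+z_0)\artanh z_0=1$. Thus the round sphere is not optimal. For $n\ge3$, we compute the infimum of $\int_\Sigma H^+$ in terms of the area and the bounds for the radial function. The classical constant is valid exactly up to an explicit ratio of these bounds, with no restriction on the slope, and no positive constant is valid for all ratios.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\partial\Omega\subset\RR^{n+1}$, $n\ge2$, be a smooth closed hypersurface. Write $H$ for the sum of its principal curvatures with respect to the outward normal $\nu$, and $\omega_n=|\Sp^n|$. For convex $\Omega$, Minkowski's inequality
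\begin{equation}\label{eq:minkowski}
 \int_\Sigma H\,d\sigma\ge n\,\omega_n^{1/n}|\Sigma|^{\frac{n-1}{n}}
\end{equation}
belongs to the theory of mixed volumes \cite{Schneider}. Guan--Li \cite{GL} extended it to star-shaped domains with $H\ge0$, and Huisken to outward minimizing domains; see \cite{FS,AFM}. Some sign condition is needed. Dalphin--Henrot--Masnou--Takahashi \cite{DHMT} showed that $\int_\Sigma H$ is unbounded below at fixed area, and Chodosh--Eichmair--Koerber \cite{CEK} found counterexamples to \eqref{eq:minkowski} that converge to the sphere in $C^1$.

One way to remove the sign condition is to integrate $|H|$. The Michael--Simon inequality \cite{MS,Brendle} then gives \eqref{eq:minkowski} with a smaller constant. In $\RR^3$, the sharp constant was recently obtained by Li--Li \cite{LL}, Fogagnolo--Mazzieri \cite{FM} and Luo--Wei \cite{LW}. A stronger statement results from discarding the negative part altogether:
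\begin{equation}\label{eq:plus}
 \int_\Sigma H^+d\sigma\ge n\,\omega_n^{1/n}|\Sigma|^{\frac{n-1}{n}},
 \qquad H^+\coloneqq\max\{H,0\}.
\end{equation}
Glaudo \cite{Glaudo} proved \eqref{eq:plus} for axially symmetric $C^1$-small perturbations of a ball. Without symmetry, he obtained it with an arbitrarily small loss in the constant. This leaves open the sharp inequality near the ball and, more generally, the range of validity of \eqref{eq:plus} among star-shaped domains, the class that contains both his setting and that of Guan--Li. We find the best constant for this class in every dimension. For $n\ge3$, we also find the exact radial pinching under which \eqref{eq:plus} holds.

We call $\Sigma$ \emph{star-shaped} if it is a smooth radial graph $\{\rho(\xi)\xi:\xi\in\Sp^n\}$ with $\rho=e^\varphi$. Put
\begin{equation}\label{eq:operator}
 v_\varphi\coloneqq\sqrt{1+|\nabla\varphi|^2},\qquad
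 \cH[\varphi]\coloneqq\frac n{v_\varphi}-\dive\frac{\nabla\varphi}{v_\varphi}.
\end{equation}
Then $\cH[\varphi]=\rho H$, and the area and the total positive mean curvature are
\[
 \cA(\varphi)\coloneqq\int_{\Sp^n}e^{n\varphi}v_\varphi\,d\xi,\qquad
 \cW(\varphi)\coloneqq\int_{\Sp^n}\cH[\varphi]^+e^{(n-1)\varphi}v_\varphi\,d\xi.
\]
For $0<r<R$, define the length
\begin{equation}\label{eq:ell}
 \ell=\ell(r,R)\coloneqq\frac{R^n-r^n}{R^{n-1}}.
\end{equation}
Our first result compares a radial graph with its mean convex envelope.

\begin{thm}\label{thm:envelope}
Let $n\ge2$ and $0<r<R$, and let $\varphi\in C^\infty(\Sp^n)$ satisfy $\log r\le\varphi\le\log R$. There is $\psi\in C^1\cap W^{2,2}(\Sp^n)$ such that
\begin{equation}\label{eq:obstacle}
 \begin{cases}
 \varphi\le\psi\le\log R&\text{on }\Sp^n,\\
 \cH[\psi]\ge0&\text{a.e. on }\Sp^n,\\
 \cH[\psi]=0&\text{a.e. on }\{\psi>\varphi\}.
 \end{cases}
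\end{equation}
It is the $C^1$ limit of smooth functions $\psi_j$ with $\cH[\psi_j]>0$ and $\cW(\psi_j)\to\cW(\psi)$. Moreover, $\cW(\psi)\le\cW(\varphi)$ and
\begin{equation}\label{eq:comparison}
 \cA(\varphi)-\cA(\psi)\le\frac\ell n\bigl(\cW(\varphi)-\cW(\psi)\bigr).
\end{equation}
\end{thm}

The coefficient $\ell/n$ is optimal: Proposition~\ref{prop:holes} creates area at this rate by drilling thin holes. Together, the estimate and the construction solve the following minimization problem.

\begin{thm}\label{thm:infimum}
Let $n\ge2$, $0<r<R$ and $a\ge r$. Every star-shaped hypersurface $\Sigma\subset\{r\le|x|\le R\}$ with $|\Sigma|\ge\omega_na^n$ satisfies
\begin{equation}\label{eq:infimum}
 \int_\Sigma H^+d\sigma\ge
 n\,\omega_n\min_{r\le s\le\min\{a,R\}}\left(s^{n-1}+\frac{a^n-s^n}{\ell}\right).
\end{equation}
If $n\ge3$, the right hand side is the infimum of $\int_\Sigma H^+d\sigma$ over all such hypersurfaces.
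\end{thm}

Let $q_n>1$ be the unique solution of
\[
 q-q^{1-n}=\frac n{n-1}.
\]
For example, $q_2=1+\sqrt2$ and $q_3\approx1.806$.

\begin{cor}\label{cor:pinching}
If $\Sigma$ is star-shaped and $\max\rho\le q_n\min\rho$, then \eqref{eq:plus} holds, with equality only for round spheres. If $n\ge3$, then $q_n$ cannot be replaced by a larger number, and
\[
 \inf\left\{|\Sigma|^{-\frac{n-1}n}\int_\Sigma H^+d\sigma:\ \Sigma\text{ is star-shaped}\right\}=0.
\]
\end{cor}

No derivative of $\rho$ enters the hypothesis. In particular, neither the symmetry assumption nor the loss in the constant in \cite{Glaudo} is necessary.

For surfaces, a positive constant survives without any pinching, but it is smaller than the value $16\pi$ given by the sphere. Let $z_0\approx0.5644$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:z0}
 (1+z_0)\artanh z_0=1.
\end{equation}

\begin{thm}\label{thm:surfaces}
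Every star-shaped surface $\Sigma\subset\RR^3$ satisfies
\begin{equation}\label{eq:surfaces}
 \left(\int_\Sigma H^+d\sigma\right)^2>8\pi\,(1+2z_0-z_0^2)\,|\Sigma|,
\end{equation}
and the constant is best possible. If in addition $\Sigma=-\Sigma$, then $\left(\int_\Sigma H^+d\sigma\right)^2\ge16\pi|\Sigma|$.
\end{thm}

\begin{rem}\
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The nearly optimal surfaces for \eqref{eq:surfaces} come from a convex spindle whose boundary is parallel to a piece of a catenoid. The origin is placed close to one tip, and many thin holes are drilled towards it from the other tip.
\item We do not settle \eqref{eq:minkowski} for general mean convex domains when $n\ge3$, nor its version with $|H|$. Both are recorded as open in \cite{FM}. Our examples use the fact that negative mean curvature does not contribute to \eqref{eq:plus}, and they give no counterexample to either statement. We also do not claim that $q_2$ is optimal.
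\end{enumerate}
\end{rem}

We now describe the arguments. Comparing a domain with a hull by means of Minkowski's integral formula is the method of Fogagnolo--Mazzieri \cite{FM}; see also \cite{LW}. For a star-shaped domain, that formula gives \eqref{eq:comparison} with $R$ in place of $\ell$. We reach the optimal coefficient by testing the mean curvature of the original graph against a second function, the $n$-th power of the radial function of the envelope. The envelope is obtained by penalization, a standard method for obstacle problems \cite{KS}. The penalized solutions are smooth and strictly mean convex in every dimension, so the theorem of Guan--Li applies to them and gives \eqref{eq:infimum}.

In the examples, each hole has an almost conical wall and an almost catenoidal mouth. The flux through the mouth is balanced by positive mean curvature in a region where the normal is almost radial. A similar balance governs the catenoidal necks in doubling constructions \cite{KY}. For $n\ge3$, the mouths can be carried out to radius $R$ on a thin spike at negligible cost.

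For $n=2$, a spike has a cost proportional to its length. We use Topping's mean width comparison, presented in \cite[Theorem~2.4]{FM}, to pass to a convex body. We then need a sharp inequality between its area, mean width and diameter. This follows from Hilbert's spectral inequality for $\Delta+2$, applied together with an explicit solution of an obstacle problem on $\Sp^2$. Hilbert's inequality and a different spherical obstacle problem are also used by Li--Li \cite{LL}.

\medskip
Section~\ref{sec:prelim} collects the facts about radial graphs and convex bodies. Section~\ref{sec:estimates} contains the estimates for the penalized equation, the proof of Theorem~\ref{thm:envelope} and the construction of the holes. The geometric inequalities and their optimality are proved in Section~\ref{sec:geometry}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Radial graphs}

Derivatives of functions on $\Sp^n$ are taken with respect to the round metric, in an orthonormal frame. For the graph of $\rho=e^\varphi$,
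\begin{equation}\label{eq:density}
 d\sigma=\rho^nv_\varphi\,d\xi,\qquad
 H\,d\sigma=\rho^{n-1}v_\varphi\cH[\varphi]\,d\xi
 =\rho^{n-1}\left[n-\Bigl(\delta_{ij}-\frac{\varphi_i\varphi_j}{v_\varphi^2}\Bigr)\varphi_{ij}\right]d\xi.
\end{equation}
Hence $\cA$ and $\cW$ are defined and continuous on $C^1\cap W^{2,1}(\Sp^n)$. Averaging over rotations against smooth probability densities approximates any $C^{1,1}$ function in this space by smooth functions, and preserves upper and lower bounds. It therefore suffices to construct examples of class $C^{1,1}$.

\begin{lem}\label{lem:test}
For $\varphi\in C^1\cap W^{2,1}(\Sp^n)$ and $\psi\in C^1(\Sp^n)$,
\begin{equation}\label{eq:test}
 \int_{\Sp^n}\cH[\varphi]\,e^{n\psi}d\xi\le n\cA(\psi),
\end{equation}
with equality if $\psi=\varphi$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
 \int_{\Sp^n}\cH[\varphi]\,e^{n\psi}d\xi
 =n\int_{\Sp^n}e^{n\psi}\,\frac{1+\langle\nabla\varphi,\nabla\psi\rangle}{v_\varphi}\,d\xi.
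\]
By the Cauchy--Schwarz inequality, $1+\langle\nabla\varphi,\nabla\psi\rangle\le v_\varphi v_\psi$, with equality if $\psi=\varphi$.
\end{proof}

The case $\psi=\varphi$ is Minkowski's formula $\int_\Sigma H\langle x,\nu\rangle\,d\sigma=n|\Sigma|$. We shall also use the following case of \cite[Theorem~2]{GL}.

\begin{thm}[Guan--Li]\label{thm:GL}
A smooth star-shaped hypersurface with $H\ge0$ satisfies \eqref{eq:minkowski}, with equality only for round spheres.
\end{thm}

\subsection{Hilbert's inequality}

For Lipschitz functions on $\Sp^2$, let $\bar f$ be the mean value of $f$ and set
\[
 B(f,g)\coloneqq\int_{\Sp^2}\bigl(2fg-\langle\nabla f,\nabla g\rangle\bigr)d\xi.
\]
If $K\subset\RR^3$ is a convex body with support function $h$, then
\begin{equation}\label{eq:convex}
 2|\partial K|=B(h,h),\qquad W(K)\coloneqq2\int_{\Sp^2}h\,d\xi=B(h,1).
\end{equation}
Both quantities are continuous in the Hausdorff metric, and $W(K)=\int_{\partial K}H\,d\sigma$ when $\partial K$ is $C^{1,1}$. These facts are classical; see \cite{Schneider}.

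\begin{lem}\label{lem:hilbert}
We have $B(f,f)\le8\pi\bar f^2$. If $B(f,f)\ge0$, $B(g,g)\ge0$ and $\bar f\bar g\ge0$, then
\begin{equation}\label{eq:reverse}
 B(f,g)\ge\sqrt{B(f,f)B(g,g)}.
\end{equation}
\end{lem}

\begin{proof}
Write $B(f,g)=8\pi\bar f\bar g-E(f,g)$, where
\[
 E(f,g)=\int_{\Sp^2}\bigl(\langle\nabla f,\nabla g\rangle-2(f-\bar f)(g-\bar g)\bigr)d\xi.
\]
The first nonzero eigenvalue of $-\Delta$ is $2$, so $E$ is positive semidefinite. This proves the first assertion. For the second, put $x=\sqrt{8\pi}\,|\bar f|$, $x_1=\sqrt{E(f,f)}$, and define $y,y_1$ from $g$ in the same way. Then $x\ge x_1$, $y\ge y_1$, and
\[
 B(f,g)\ge xy-x_1y_1\ge\sqrt{(x^2-x_1^2)(y^2-y_1^2)}.\qedhere
\]
\end{proof}

Taking $f=h$ gives Minkowski's inequality $16\pi|\partial K|\le W(K)^2$.

\subsection{Comparison with the convex hull}

The second inequality below is the star-shaped case of Topping's comparison \cite[Theorem~2.4]{FM}. His argument is short in this case, and we reproduce it.

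\begin{lem}\label{lem:hull}
Let $\Sigma=\partial\Omega\subset\RR^3$ be star-shaped with $H>0$, and let $K$ be its convex hull. Then
\[
 |\Sigma|\le|\partial K|,\qquad\int_\Sigma H\,d\sigma\ge W(K).
\]
\end{lem}

\begin{proof}
The dilates $\lambda\Sigma$ foliate $\RR^3\setminus\{0\}$. Their unit normal field $Y$ has positive divergence, so
\[
 |\Sigma|\le\int_{\partial K}\langle Y,\nu_K\rangle\,d\sigma\le|\partial K|.
\]

For $\xi\in\Sp^2$, let $P_{\xi,t}=\{\langle x,\xi\rangle=t\}$ be a plane transverse to $\Sigma$. The boundary of $\bar\Omega\cap P_{\xi,t}$ has curvature $\mathrm{II}(T_\xi,T_\xi)/|\nu\times\xi|$, where $T_\xi=\nu\times\xi/|\nu\times\xi|$ and $\mathrm{II}$ is the second fundamental form of $\Sigma$. At each point of $\Sigma$, we have $\int_{\Sp^2}\mathrm{II}(T_\xi,T_\xi)\,d\xi=2\pi H$. The Gauss--Bonnet theorem and the coarea formula therefore give Crofton's formula
\begin{equation}\label{eq:crofton}
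 \int_\Sigma H\,d\sigma=\int_{\Sp^2}\int_\RR\chi(\bar\Omega\cap P_{\xi,t})\,dt\,d\xi.
\end{equation}
Suppose that $P_{\xi,t}\setminus\bar\Omega$ has a bounded component. The function $|x|/\rho(x/|x|)$ attains a maximum $\lambda>1$ at an interior point $x_0$ of this component. Near $x_0$, the plane lies in $\lambda\bar\Omega$, and it touches $\lambda\Sigma$ at $x_0$. The second fundamental form of $\lambda\Sigma$ is then nonpositive at $x_0$, which contradicts $H>0$.

Thus each component of a transverse section is a disc. Since $\Omega$ is connected, the integrand in \eqref{eq:crofton} is at least one for almost every $t\in(-h(-\xi),h(\xi))$, where $h$ is the support function of $K$. Integration gives the second inequality.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

For $\varphi\in C^\infty(\Sp^n)$ and $\varepsilon>0$, we consider the penalized equation
\begin{equation}\label{eq:penalized}
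 \cH[u]=n\exp\frac{\varphi-u}{\varepsilon}\qquad\text{on }\Sp^n.
\end{equation}
The bounds in the next two lemmas do not deteriorate as $\varepsilon\to0$.

\subsection{The height and mean curvature estimates}

\begin{lem}\label{lem:C0}
Let $u$ be a smooth solution of \eqref{eq:penalized}, and put $\Lambda=\max\cH[\varphi]$. Then
\[
 \min\varphi\le u\le\max\varphi,\qquad0<\cH[u]\le\Lambda,\qquad
 u\ge\varphi-\varepsilon\log\frac\Lambda n.
\]
\end{lem}

\begin{proof}
At a maximum point of $u$, we have $\cH[u]=n-\Delta u\ge n$, so $u\le\varphi$ there. At a minimum point, both inequalities are reversed. This proves the first assertion.

At a maximum point of $\varphi-u$, we have $\nabla u=\nabla\varphi$ and $\nabla^2u\ge\nabla^2\varphi$. Hence $\cH[u]\le\cH[\varphi]\le\Lambda$ at that point. The right hand side of \eqref{eq:penalized} is largest at the same point, and the other two assertions follow.
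\end{proof}

\subsection{The gradient estimate}

\begin{lem}\label{lem:C1}
Every smooth solution of \eqref{eq:penalized} satisfies $\max|\nabla u|\le\max|\nabla\varphi|$.
\end{lem}

\begin{proof}
Write the equation as
\[
 \frac n{v_u}-a^{ij}u_{ij}=f,\qquad
 a^{ij}\coloneqq\frac1{v_u}\Bigl(\delta_{ij}-\frac{u_iu_j}{v_u^2}\Bigr),\qquad
 f\coloneqq n\exp\frac{\varphi-u}\varepsilon.
\]
We compute at a maximum point of $|\nabla u|^2$. There $u_ku_{ki}=0$, so the derivatives of $v_u$ and $a^{ij}$ in the direction $\nabla u$ vanish. Differentiating the equation in this direction gives
\[
 a^{ij}u_{ijk}u_k=-\langle\nabla f,\nabla u\rangle
 =\frac f\varepsilon\langle\nabla u-\nabla\varphi,\nabla u\rangle.
\]
On the unit sphere, $u_{kij}=u_{ijk}+\delta_{ij}u_k-\delta_{ik}u_j$. Since $(a^{ij})$ is positive definite,
\begin{align*}
 0\ge\frac12a^{ij}\nabla_{ij}|\nabla u|^2
 &=a^{ij}u_{ki}u_{kj}+\bigl(|\nabla u|^2\tr a-a^{ij}u_iu_j\bigr)+a^{ij}u_{ijk}u_k\\
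 &\ge\frac f\varepsilon\langle\nabla u-\nabla\varphi,\nabla u\rangle.
\end{align*}
As $f>0$, we conclude that $|\nabla u|\le|\nabla\varphi|$ at this point.
\end{proof}

By Lemmas~\ref{lem:C0} and~\ref{lem:C1}, equation \eqref{eq:penalized} is a uniformly elliptic equation in divergence form with bounded right hand side. The interior H\"older estimate for the gradient \cite[Theorem~13.1]{GT} gives a $C^{1,\alpha}$ bound. The coefficients $a^{ij}$ are then uniformly continuous, and the $L^p$ estimate \cite[Theorem~9.11]{GT} applies. We obtain
\begin{equation}\label{eq:uniform}
 \|u\|_{C^{1,\alpha}(\Sp^n)}+\|u\|_{W^{2,2}(\Sp^n)}\le C,
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $n$ and a bound for $\|\varphi\|_{C^2}$.

\subsection{Proof of Theorem~\ref{thm:envelope}}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Fix $\varepsilon>0$ and replace $\varphi$ in \eqref{eq:penalized} by $t\varphi$, $0\le t\le1$. For $t=0$, the function $u=0$ is a solution. The linearized operator at a solution has the form
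\[
 -a^{ij}\nabla_{ij}+b^i\nabla_i+\frac f\varepsilon,\qquad f>0.
\]
It is invertible from $C^{2,\alpha}$ to $C^\alpha$ by the maximum principle and the Fredholm alternative. Thus the set of solvable $t$ is open. It is closed by \eqref{eq:uniform} and the Schauder estimates. Hence \eqref{eq:penalized} has a smooth solution $u_\varepsilon$.

By \eqref{eq:uniform}, there is a sequence $\varepsilon_j\to0$ such that $\psi_j=u_{\varepsilon_j}$ converges to some $\psi$ in $C^1$ and weakly in $W^{2,2}$. Then $\cH[\psi_j]\to\cH[\psi]$ weakly in $L^2$. Since $\cH[\psi_j]>0$, it follows that $\cH[\psi]\ge0$ and $\cW(\psi_j)\to\cW(\psi)$. Lemma~\ref{lem:C0} gives $\varphi\le\psi\le\log R$. On the open set
\[
 G\coloneqq\{\psi>\varphi\},
\]
the right hand side of \eqref{eq:penalized} tends to zero locally uniformly. This proves \eqref{eq:obstacle}.

On $\Sp^n\setminus G$, the nonnegative function $\psi-\varphi$ vanishes. Hence $\nabla\psi=\nabla\varphi$ on this set, and $\nabla^2\psi=\nabla^2\varphi$ almost everywhere on it \cite[Lemma~7.7]{GT}. Therefore
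\begin{equation}\label{eq:contact}
 \cH[\psi]=\cH[\varphi]\,\mathbf 1_{\Sp^n\setminus G}\ge0\qquad\text{a.e.}
\end{equation}
Put $\rho=e^\varphi$ and $\rho_*=e^\psi$. From \eqref{eq:contact} and the equality case of Lemma~\ref{lem:test},
\begin{align}
 \cW(\varphi)-\cW(\psi)&=\int_G\cH[\varphi]^+\rho^{n-1}v_\varphi\,d\xi\ge0,\label{eq:W-difference}\\
 n\bigl(\cA(\varphi)-\cA(\psi)\bigr)&=\int_G\cH[\varphi]\,\rho^n\,d\xi.\label{eq:A-difference}
\end{align}
The inequality in Lemma~\ref{lem:test} also gives
\[
 \int_{\Sp^n}\cH[\varphi]\,\rho_*^n\,d\xi\le n\cA(\psi)
 =\int_{\Sp^n\setminus G}\cH[\varphi]\,\rho_*^n\,d\xi,
\]
that is, $\int_G\cH[\varphi]\rho_*^n\,d\xi\le0$. With $\theta=(r/R)^n$, we deduce from \eqref{eq:A-difference} that
\[
 n\bigl(\cA(\varphi)-\cA(\psi)\bigr)\le\int_G\cH[\varphi]\,(\rho^n-\theta\rho_*^n)\,d\xi.
\]
Since $r\le\rho\le\rho_*\le R$ and $\ell=(1-\theta)R$,
\[
 0\le\rho^n-\theta\rho_*^n\le(1-\theta)\rho^n\le\ell\rho^{n-1}v_\varphi.
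\]
Together with \eqref{eq:W-difference}, this proves \eqref{eq:comparison}.
\end{proof}

The next proposition shows that the rate in \eqref{eq:comparison} can be approached inside any spherical patch, however small.

\begin{prop}\label{prop:holes}
Let $n\ge2$ and $0<r<R$. Suppose that $\varphi\in C^{1,1}(\Sp^n)$ equals $\log R$ on a nonempty open set $U$. For all $S\ge0$ and $\varepsilon>0$, there is $\widetilde\varphi\in C^\infty(\Sp^n)$ such that
\[
 \min\{\log r,\min\varphi\}\le\widetilde\varphi\le\max\varphi
\]
and
\begin{equation}\label{eq:holes}
 \cW(\widetilde\varphi)\le\cW(\varphi)+S+\varepsilon,\qquad
 \cA(\widetilde\varphi)\ge\cA(\varphi)+\frac\ell nS-\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
Fix $\kappa\in(0,1/4)$, and let $\delta>0$ be so small that $\eta\coloneqq\delta/\kappa\le\pi/3$. We first let $\delta\to0$, and then $\kappa\to0$.

\smallskip
\noindent\emph{Step 1. The profile of one hole.}
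Define a Lipschitz function $p_1:[0,\eta]\to[0,1]$ by
\[
 p_1(t)=\begin{cases}
 0,&0\le t\le(1-2\kappa)\delta,\\
 1,&(1-\kappa)\delta\le t\le\delta,\\
 \left(\dfrac{\sin\delta}{\sin t}\right)^{n-1}\min\left\{1,\,2-\dfrac{2t}\eta\right\},&\delta\le t\le\eta,
 \end{cases}
\]
and by linear interpolation on the remaining interval. For $\tau\in(0,1)$, put $p=\tau p_1$ and
\[
 f(t)=\log R-\int_t^\eta\frac{p(s)}{\sqrt{1-p(s)^2}}\,ds.
\]
As $\tau$ increases from $0$ to $1$, the value $f(0)$ decreases continuously from $\log R$ to $-\infty$. Choose $\tau$ so that $f(0)=\log r$.

On a geodesic ball of radius $\eta$ with closure in $U$, replace $\varphi$ by $f(t)$, where $t$ is the distance from the center. The function $f$ is constant near zero, $f(\eta)=\log R$ and $f'(\eta)=0$. Thus the modified function is $C^{1,1}$. On the ball it takes values in $[\log r,\log R]$, and $v=\sqrt{1+f'^2}$ satisfies
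\[
 \frac{f'}v=p,\qquad v=(1-p^2)^{-1/2}.
\]

\smallskip
\noindent\emph{Step 2. The positive mean curvature of one hole.}
Let $J(t)=p(t)\sin^{n-1}t$. By \eqref{eq:operator} and \eqref{eq:density},
\[
 H\,d\sigma=e^{(n-1)f}\left(n-\frac{vJ'}{\sin^{n-1}t}\right)d\xi.
\]
The function $J$ is nondecreasing on $[0,\eta/2]$. On $[\eta/2,\eta]$, it decreases from $\tau\sin^{n-1}\delta\le\delta^{n-1}$ to zero, and
\[
 p\le\frac{\sin\delta}{\sin(\eta/2)}\le3\kappa.
\]
Before the modification, $H^+d\sigma=nR^{n-1}d\xi$ on the ball. Since $e^f\le R$, one hole increases $\cW$ by at most
\begin{equation}\label{eq:one-W}
 \frac{\omega_{n-1}R^{n-1}\delta^{n-1}}{\sqrt{1-9\kappa^2}}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The area of one hole.}
On $[\delta,\eta]$, we have $p\le\sin\delta/\sin t$ and $\cos t\ge1/2$. Hence
\[
 0\le\log R-f(\delta)\le\int_\delta^\eta\frac{2\sin\delta\cos t}{\sqrt{\sin^2t-\sin^2\delta}}\,dt
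 \le2\delta\arcosh\frac1\kappa,
\]
so $f(\delta)\to\log R$ as $\delta\to0$. Since $v\ge f'\ge0$, the area of the hole is at least
\begin{equation}\label{eq:one-A}
 \omega_{n-1}\int_{(1-2\kappa)\delta}^\delta e^{nf}f'\sin^{n-1}t\,dt
 \ge\frac{\omega_{n-1}}n(1-2\kappa)^{n-1}\delta^{n-1}\bigl(R^n-r^n+o(1)\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 4. Many holes.}
Let $N$ be the integer part of $S/(\omega_{n-1}R^{n-1}\delta^{n-1})$. Then $N\eta^n=O(\delta)$. For small $\delta$, the set $U$ therefore contains $N$ disjoint closed balls of radius $\eta$, and the original graph has area $O(\delta)$ over their union. Insert a hole in each ball and call the result $\varphi_\delta$. By \eqref{eq:one-W} and \eqref{eq:one-A},
\[
 \cW(\varphi_\delta)\le\cW(\varphi)+\frac S{\sqrt{1-9\kappa^2}},\qquad
 \liminf_{\delta\to0}\cA(\varphi_\delta)\ge\cA(\varphi)+(1-2\kappa)^{n-1}\frac\ell nS.
\]
Choose $\kappa$ and then $\delta$ sufficiently small, and smooth $\varphi_\delta$ as in Section~\ref{sec:prelim}. This gives \eqref{eq:holes}.
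\end{proof}

\section{Geometric applications}\label{sec:geometry}

\subsection{Proof of Theorem~\ref{thm:infimum}}

\begin{proof}[Proof of Theorem~\ref{thm:infimum}]
Let $\Sigma$ be the graph of $e^\varphi$, and let $\psi$ be given by Theorem~\ref{thm:envelope}. Define $s>0$ by $\cA(\psi)=\omega_ns^n$. Since $\psi\ge\log r$, we have $s\ge r$. Since $\cH[\psi]\ge0$, Lemma~\ref{lem:test} gives
\[
 n\cA(\psi)=\int_{\Sp^n}\cH[\psi]e^{n\psi}d\xi\le R^n\int_{\Sp^n}\cH[\psi]\,d\xi\le n\omega_nR^n.
\]
Thus $s\le R$. Applying Theorem~\ref{thm:GL} to $\psi_j$ and passing to the limit, we obtain
\begin{equation}\label{eq:envelope-minkowski}
 \cW(\varphi)\ge\cW(\psi)\ge n\omega_ns^{n-1}.
\end{equation}
If $s\ge a$, then $a\le R$ and $\cW(\varphi)\ge n\omega_na^{n-1}$, which implies \eqref{eq:infimum}. If $s<a$, then \eqref{eq:comparison} gives
\begin{equation}\label{eq:lower}
 \cW(\varphi)\ge\cW(\psi)+\frac n\ell\bigl(\cA(\varphi)-\cA(\psi)\bigr)
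 \ge n\omega_n\left(s^{n-1}+\frac{a^n-s^n}\ell\right),
\end{equation}
and \eqref{eq:infimum} follows again.

Now let $n\ge3$, and take any $s\in[r,\min\{a,R\}]$. Choose a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. With $t$ the distance from a fixed point of $\Sp^n$ and $\beta>0$ small, put
\[
 \varphi_\beta=\log s+\zeta(t/\beta)\log(R/s).
\]
This function takes values in $[\log s,\log R]$ and equals $\log R$ on an open set. It equals $\log s$ outside a ball of radius $2\beta$, and $|\nabla^2\varphi_\beta|\le C\beta^{-2}$. By \eqref{eq:density},
\[
 \cA(\varphi_\beta)\ge\omega_ns^n,\qquad
 \cW(\varphi_\beta)\le n\omega_ns^{n-1}+C\beta^{n-2}.
\]
Apply Proposition~\ref{prop:holes} with $S=\frac n\ell\bigl(\omega_n(a^n-s^n)+\varepsilon\bigr)$. The resulting hypersurface lies in $\{r\le|x|\le R\}$, has area at least $\omega_na^n$, and satisfies
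\[
 \int_\Sigma H^+d\sigma\le n\omega_n\left(s^{n-1}+\frac{a^n-s^n}\ell\right)
 +C\beta^{n-2}+\Bigl(1+\frac n\ell\Bigr)\varepsilon.
\]
Letting $\beta,\varepsilon\to0$ and minimizing over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pinching}]
Put $r=\min\rho$, $R=q_nr$ and $|\Sigma|=\omega_na^n$. Then $\ell=\frac n{n-1}r$. Let $\cA(\psi)=\omega_ns^n$ as above. If $s<a$, then \eqref{eq:lower}, the bound $s\ge r$ and the strict concavity of $x\mapsto x^{(n-1)/n}$ give
\[
 \frac{\cW(\varphi)}{n\omega_n}\ge s^{n-1}+\frac{n-1}{ns}(a^n-s^n)>a^{n-1}.
\]
If $s\ge a$, then \eqref{eq:plus} follows from \eqref{eq:envelope-minkowski}.

Equality in \eqref{eq:plus} forces $s=a$ and $\cW(\varphi)=\cW(\psi)$. By \eqref{eq:W-difference}, $\cH[\varphi]\le0$ on $G$, and \eqref{eq:A-difference} then gives $\cH[\varphi]=0$ on $G$. In view of \eqref{eq:contact}, we have $H\ge0$ on $\Sigma$. Theorem~\ref{thm:GL} shows that $\Sigma$ is a round sphere.

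Let $n\ge3$ and $R>q_nr$, so that $\ell>\frac n{n-1}r$. Comparing derivatives at $a=r$ gives
\[
 r^{n-1}+\frac{a^n-r^n}\ell<a^{n-1}
\]
for $a$ slightly larger than $r$. By Theorem~\ref{thm:infimum}, some star-shaped hypersurface in $\{r\le|x|\le R\}$ violates \eqref{eq:plus}.

Finally, take $r=1$ and any $a>1$, and choose $R$ so large that $\ell\ge a^n$. Theorem~\ref{thm:infimum} gives a star-shaped hypersurface with $|\Sigma|\ge\omega_na^n$ and $\int_\Sigma H^+d\sigma\le2n\omega_n$. The last assertion follows as $a\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surfaces}}

We first prove the required inequality for convex bodies. Set
\[
 \mu\coloneqq2\pi-\pi(1-z_0)^2=\pi(1+2z_0-z_0^2),
\]
so that the constant in \eqref{eq:surfaces} is $8\mu<16\pi$.

\begin{prop}\label{prop:spindle}
Every convex body $K\subset\RR^3$ of diameter $D$ satisfies
\begin{equation}\label{eq:spindle}
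 2|\partial K|\le D\,W(K)-\mu D^2.
\end{equation}
Equality holds for a body $K_0$ of diameter one with $W(K_0)=4\pi z_0$. This body contains the points $\pm\frac12e_3$, and the open segment between them lies in its interior.
\end{prop}

\begin{proof}
Write $z=\xi_3$. For a function $h(z)$ on $\Sp^2$, the eigenvalues of $\nabla^2h+h\,\mathrm{Id}$ are
\begin{equation}\label{eq:radii}
 h-zh',\qquad(1-z^2)h''+h-zh'.
\end{equation}
The function $Q(z)=z\artanh z-1$ satisfies
\[
 Q'=\artanh z+\frac z{1-z^2},\qquad Q''=\frac2{(1-z^2)^2},\qquad Q-zQ'=-\frac1{1-z^2}.
\]
Put $b=(1-z_0^2)/2$ and define
\[
 h_0(z)=\begin{cases}\frac12+bQ(z),&|z|\le z_0,\\[2pt]\frac12|z|,&|z|\ge z_0.\end{cases}
\]
At $z=z_0$, the first expression satisfies $h_0-z_0h_0'=0$ by the choice of $b$, and $h_0'=1/2$ by \eqref{eq:z0}. Hence $h_0\in C^{1,1}(\Sp^2)$. Its eigenvalues \eqref{eq:radii} vanish on the two caps $\mathcal C=\{|z|>z_0\}$. On the band $\{|z|<z_0\}$, they are
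\[
 \frac12-\frac b{1-z^2}>0,\qquad\frac12+\frac b{1-z^2}>0.
\]
Thus $h_0$ is the support function of a convex body of revolution $K_0$. This body contains $\pm\frac12e_3$ and an equatorial disc of radius $h_0(0)=z_0^2/2$, so the open segment between these points is interior. Since $Q<0$ on $[-z_0,z_0]$, we have $h_0\le1/2$, and $K_0$ has diameter one.

Adding the two eigenvalues, we see that $w_0=h_0-\frac12$ satisfies $(\Delta+2)w_0=-\mathbf 1_{\mathcal C}$. Therefore
\begin{equation}\label{eq:pairing}
 B(w,w_0)=-\int_{\mathcal C}w\,d\xi
\end{equation}
for every Lipschitz function $w$. In particular,
\begin{equation}\label{eq:w0}
 8\pi\bar w_0=B(1,w_0)=-4\pi(1-z_0),\qquad
 B(w_0,w_0)=\int_{\mathcal C}\frac{1-|z|}2\,d\xi=\pi(1-z_0)^2.
\end{equation}
The first identity gives $W(K_0)=4\pi z_0$.

For a general $K$, we may assume that $D=1$ and $\pm\frac12e_3\in K$. Its support function then satisfies $h\ge|z|/2$ and $h(\xi)+h(-\xi)\le1$. Hence $w=h-\frac12$ has $\bar w\le0$, and $w\ge w_0$ on $\mathcal C$. If $B(w,w)\ge0$, Lemma~\ref{lem:hilbert} and \eqref{eq:pairing} give
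\[
 \sqrt{B(w,w)B(w_0,w_0)}\le B(w,w_0)\le B(w_0,w_0).
\]
Thus $B(w,w)\le\pi(1-z_0)^2$, and this is also true if $B(w,w)<0$. By \eqref{eq:convex},
\[
 B(w,w)=2|\partial K|-W(K)+2\pi.
\]
This proves \eqref{eq:spindle}. Equality for $K_0$ follows from \eqref{eq:w0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Put $W=\int_\Sigma H^+d\sigma$, $r=\min\rho$ and $R=\max\rho$. We may assume that $r<R$. Take $\psi$ and $\psi_j$ from Theorem~\ref{thm:envelope}, and let $K$ be the convex hull of the graph of $e^\psi$. The convex hulls of the graphs of $e^{\psi_j}$ converge to $K$. By Lemma~\ref{lem:hull},
\[
 \cA(\psi)\le|\partial K|,\qquad W(K)\le\cW(\psi)\le W.
\]
Inequality \eqref{eq:comparison} now gives
\begin{equation}\label{eq:convex-comparison}
 2|\Sigma|\le2|\partial K|+\ell\bigl(W-W(K)\bigr).
\end{equation}
Since $\bar\Omega\subset K$, the diameter of $K$ satisfies $D\ge R>\ell$.

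If $W=W(K)$, then $16\pi|\Sigma|\le16\pi|\partial K|\le W^2$, which implies \eqref{eq:surfaces}. If $W>W(K)$, then \eqref{eq:convex-comparison} and Proposition~\ref{prop:spindle} yield
\[
 2|\Sigma|<2|\partial K|+D\bigl(W-W(K)\bigr)\le DW-\mu D^2\le\frac{W^2}{4\mu}.
\]
This proves \eqref{eq:surfaces}.

If $\Sigma=-\Sigma$, then $K$ contains a segment of length $2R$, so $t\coloneqq W(K)/(4\pi)\ge R>\ell$. By \eqref{eq:convex-comparison} and Minkowski's inequality for $K$,
\[
 2|\Sigma|\le2\pi t^2+t(W-4\pi t)=tW-2\pi t^2\le\frac{W^2}{8\pi}.
\]

It remains to show that the constant $8\mu$ is optimal. For small $\varepsilon>0$, define
\[
 K_\varepsilon=\Bigl[\bigl(K_0+(\tfrac12-\varepsilon)e_3\bigr)\cap\{|x|\le1-2\varepsilon\}\Bigr]+\{|x|\le\varepsilon\}.
\]
This convex body has $C^{1,1}$ boundary and contains the origin in its interior. The point $(1-2\varepsilon)e_3$ is interior to $K_0+(\frac12-\varepsilon)e_3$, so the radial function of $K_\varepsilon$ equals $1-\varepsilon$ near $e_3$. Since $K_0$ has diameter one, $K_\varepsilon\to K_0+\frac12e_3$ in the Hausdorff metric.

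Apply Proposition~\ref{prop:holes} to the logarithm of this radial function, with
\[
 r=\varepsilon,\qquad R=1-\varepsilon,\qquad S=2\mu-W(K_0)=2\pi(1-z_0^2)>0.
\]
Then $\ell\to1$ as $\varepsilon\to0$. The resulting smooth star-shaped surfaces $\Sigma_\varepsilon$ satisfy
\[
 \limsup_{\varepsilon\to0}\int_{\Sigma_\varepsilon}H^+d\sigma\le W(K_0)+S=2\mu
\]
and, by the equality case of Proposition~\ref{prop:spindle},
\[
 \liminf_{\varepsilon\to0}2|\Sigma_\varepsilon|\ge2|\partial K_0|+S=W(K_0)-\mu+S=\mu.
\]
Together with \eqref{eq:surfaces}, this gives
\[
 \lim_{\varepsilon\to0}\frac1{|\Sigma_\varepsilon|}\left(\int_{\Sigma_\varepsilon}H^+d\sigma\right)^2=8\mu.\qedhere
\]
\end{proof}

\end{document}
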